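\documentclass{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{experiment}[theorem]{Random Experiment}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathcal{C}}

\title{Relaxed Matchings in Non-Uniform Regular Hypergraphs or:\\
Why $7/2$ Is Enough and $2$ Is Not}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study hypergraphs in which every hyperedge consists of one player and a set
of resources. Each player has to choose one of her hyperedges and keep a
$(1/\alpha)$-fraction of its resources, and no resource may be kept twice.
For regular hypergraphs with $n$ resources and large hyperedges of arbitrary
sizes, Bamas, Garg and Rohwedder achieved $\alpha=O(\log\log n)$, and Li
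recently achieved a constant. The interlacing families theorem of Marcus,
Spielman and Srivastava gives the constant $4$.

We go below this spectral bound. Any fractional perfect matching can be rounded
in expected polynomial time so that every player keeps $\lfloor 2|C|/7\rfloor$
resources of her hyperedge $C$. We also show that $\alpha=2$ cannot be
approached, however large the hyperedges are.
\end{abstract}

\section{Introduction}
Consider a hypergraph whose vertices are a set $P$ of $m$ \emph{players} and a
set $R$ of $n$ \emph{resources}. Every hyperedge, or \emph{configuration},
consists of one player and a non-empty set of resources. We write $\C$ for the
family of all configurations, in which repetitions are allowed, and $\C_i$ for
those of player $i$. We treat a configuration as a set of resources, so $|C|$
does not count the player. An \emph{$\alpha$-relaxed perfect matching} consists
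of configurations $C_i\in\C_i$ and pairwise disjoint sets $K_i\subseteq C_i$
with $|K_i|\ge|C_i|/\alpha$, for all $i\in P$.

Minimizing $\alpha$ is the \emph{Combinatorial Santa Claus} problem of Bamas,
Garg and Rohwedder~\cite{BGR20}, who showed that it is essentially as hard to
approximate as general max-min fair allocation. Their main theorem concerns
regular hypergraphs. If all configurations have size at least $\alpha$, for a
suitable $\alpha=O(\log\log n)$, then an $\alpha$-relaxed perfect matching
exists and can be found efficiently. With configurations of size one, $\alpha$
may have to be about $\sqrt n$. The role of regularity is to provide a
\emph{fractional perfect matching}, that is, a vector $x\ge0$ with
\begin{equation}\label{eq:lp}
 \sum_{C\in\C_i}x_C=1\quad(i\in P),\qquad
 \sum_{C\ni j}x_C\le1\quad(j\in R).
\end{equation}
Indeed, in an $\ell$-regular hypergraph one takes $x_C=1/\ell$.

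It was asked in~\cite{BGR20} whether $\alpha$ can be a constant.
Li~\cite[Lemma~4.3]{Li} proved that it can: a solution of~\eqref{eq:lp} can be
rounded in expected polynomial time so that $|K_i|\ge|C_i|/32-1$. His result
also allows weights on the resources.

A stronger benchmark follows from the theorem of Marcus, Spielman and
Srivastava~\cite{MSS}. Let $\xi_C=\mathbf 1_C/\sqrt{|C|}$. The non-negative
matrix $\sum_Cx_C\xi_C\xi_C^{\top}$ has row sums at most one, so their theorem
yields configurations with $\|\sum_i\xi_{C_i}\xi_{C_i}^{\top}\|\le4$. By
Cauchy--Schwarz, $\sum_{i\in I}|C_i|\le4\,|\bigcup_{i\in I}C_i|$ for all
$I\subseteq P$, and Hall's theorem gives $|K_i|\ge\lfloor|C_i|/4\rfloor$.
Our main result improves on both bounds.

\begin{theorem}\label{thm:main}
Given a solution of~\eqref{eq:lp}, one can find in expected polynomial time
configurations $C_i\in\C_i$ such that
\begin{equation}\label{eq:hall}
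 \sum_{i\in I}|C_i|\le\frac72\,\Big|\bigcup_{i\in I}C_i\Big|
 \qquad\text{for all }I\subseteq P,
\end{equation}
together with disjoint sets $K_i\subseteq C_i$ of size
$\lfloor2|C_i|/7\rfloor$.
\end{theorem}

A regular hypergraph therefore has a $6$-relaxed perfect matching if all sizes
are at least $4$, and a $(7/2+\epsilon)$-relaxed one if they are at least
$3+11/\epsilon$. In Section~\ref{sec:appl} we deduce a
$(7/2+\epsilon)$-approximation for the Combinatorial Santa Claus problem with
large hyperedges. We also show there that size two is already enough for a
constant $\alpha$ in regular hypergraphs.

What is the best constant for large configurations? A natural guess is $2$.
Suppose one player has many disjoint configurations, and these are almost
completely covered by smaller players who have nowhere else to go. Then an even
split is the best one can do. The guess is nevertheless wrong.

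\begin{theorem}\label{thm:lower}
For every $k$ there is a regular hypergraph in which all configurations have
size at least $k$ and which has no $2.001$-relaxed perfect matching.
\end{theorem}

\paragraph*{Overview of techniques.}
We give each pair of configurations a weight that measures their overlap, and
each configuration a capacity. From these we define a potential on sets of
configurations. It is an efficiently computable substitute for the matching
polynomial of the weighted overlap graph, obtained by truncating the recursion
of Heilmann and Lieb~\cite{HL}. In terms of Godsil's path tree~\cite{Godsil},
we keep the paths along which sizes decrease, and allow one final step upwards.

The algorithm inserts configurations one at a time. A proposal is accepted with
probability equal to the ratio of the new potential to the old one, and after a
rejection one earlier configuration is removed. This follows the pattern of the
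randomness recycler of Fill and Huber~\cite{FH}. Jadbabaie, Saberi and
Sra~\cite{JSS} use a rule of the same kind, with determinants as potentials, to
sign graphs. We bound the running time by counting execution records, in the
spirit of Moser and Tardos~\cite{MT}. The condition that makes the count
converge is a weighted form of the average degree condition for independent
transversals~\cite{WW}.

It remains to show that positive potential implies~\eqref{eq:hall}. A concavity
argument reduces this to an inequality about a single resource. The final upward
step in the paths helps with configurations of similar size. For very different
sizes we gain instead by tilting the weights according to the sizes that $x$
places on each resource.

\paragraph*{Other related work.}
Uniform hypergraphs arise in the restricted Santa Claus problem, where Bansal
and Sviridenko~\cite{BS} obtained a doubly logarithmic factor and
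Feige~\cite{Feige} a constant. Haxell's condition~\cite{Haxell}, brought to this
problem in~\cite{AFS}, gives $|K_i|\ge\lfloor|C_i|/3\rfloor$ when all sizes are
equal. Theorem~\ref{thm:main} does not improve on this special case. A weighted
version of the non-uniform problem was studied in~\cite{BGR21}. Ordering
configurations by size goes back to~\cite{BGR20}. Li's algorithm, which rests on
partial resampling~\cite{HS}, also discards two choices at a time.

\section{Rounding fractional perfect matchings}\label{sec:main}
This section proves Theorem~\ref{thm:main}. We denote configurations by
$u,v,w,y,z$ and put $s_u=|u|$ and $N=|\C|$. Fix a total order on $\C$ in which
$u<v$ implies $s_u\le s_v$. For $s>0$ let
\[
 g(s)=1+0.32\big(\min\{1,s\}-\min\{1,1/s\}\big),\qquad b(s)=1+\min\{1,s\}.
\]
For each resource $j$ let $\sigma_j$ be the size of a random configuration
containing $j$, where $u$ is drawn with probability $x_u$. With the remaining
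probability put $\sigma_j=1$. Write $g_j(s)=\E[g(s/\sigma_j)]$, and define
\emph{weights} and \emph{capacities} by
\[
 A_{uv}=\frac{1}{4\max\{s_u,s_v\}}\sum_{j\in u\cap v}g_j(\min\{s_u,s_v\}),
 \qquad
 c_v=\frac1{2s_v}\sum_{j\in v}\E[b(s_v/\sigma_j)].
\]
Then $1/2\le c_v\le1$, $0\le A_{uv}\le1/3$ and $4A_{vv}\ge1/2$.

\begin{lemma}\label{lem:degree}
Every $v\in\C$ satisfies $1+4\sum_{u\in\C}x_uA_{uv}\le2c_v$.
\end{lemma}
\begin{proof}
The function $g_j$ is positive and non-decreasing. Since $g(s)+g(1/s)=2$,
exchanging two independent copies of $\sigma_j$ shows that
$\E[g_j(\sigma_j)]=1$. Hence
\[
 4\sum_ux_uA_{uv}
 \le\frac1{s_v}\sum_{j\in v}\E\big[\min\{1,s_v/\sigma_j\}\,g_j(\sigma_j)\big]
 \le\frac1{s_v}\sum_{j\in v}\E\big[\min\{1,s_v/\sigma_j\}\big]=2c_v-1 .
\]
The second step uses that a non-increasing and a non-decreasing function of
$\sigma_j$ have non-positive covariance.
\end{proof}

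Section~\ref{sec:potential} defines the potential. Section~\ref{sec:select}
finds one configuration per player so that the potential is positive, and
Section~\ref{sec:assign} deduces~\eqref{eq:hall}.

\subsection{Properties of the potential}\label{sec:potential}
For $T\subseteq\C$ and a real vector $d$ we define $F_T(d)$ recursively.
Coordinates of $d$ outside $T$ are ignored. Let $F_\emptyset=1$. If
$T\ne\emptyset$, let $u=\min T$ and $t=d_u$, and for $v\in T-u$ put
\[
 U_{uv}=\sum_{w\in T:\;u<w<v}A_{uw},\qquad
 h_v(t)=\frac{A_{uv}}{t-U_{uv}} .
\]
Then
\begin{equation}\label{eq:F}
 F_T(d)=\begin{cases}
 t\,F_{T-u}\big(d-h(t)\big)&\text{if }t>\sum_{v\in T-u}A_{uv},\\
 0&\text{otherwise.}\end{cases}
\end{equation}
The weighted matching polynomial satisfies part~(c) of the next lemma with
equality. The point is that our truncation retains one direction, for every $z$
and not only for the smallest. The proof is in Appendix~\ref{app:potential}.

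\begin{lemma}\label{lem:potential}
On vectors $d$ with all coordinates at most one, the following hold.
\begin{enumerate}
\item[(a)] $F_T$ is continuous and non-decreasing, and
 $0\le F_T(d)\le\prod_{v\in T}\max\{d_v,0\}$.
\item[(b)] For $v\in T$, the function $d_v\mapsto F_T(d)$ is Lipschitz with
 constant $F_{T-v}(d)$.
\item[(c)] For $z\in T$ we have
 $F_T(d)\ge d_zF_{T-z}(d)-\sum_{y\in T-z}A_{yz}F_{T-z-y}(d)$.
\end{enumerate}
\end{lemma}

The \emph{potential} of $T$ is $W(T)=F_T(c)/\prod_{v\in T}c_v$. Put
$B_{yz}=A_{yz}/(c_yc_z)$. Then $W(\emptyset)=1$, and for $z\notin T$ the lemma
gives
\begin{equation}\label{eq:insert}
 W(T)-\sum_{y\in T}B_{yz}W(T-y)\;\le\;W(T+z)\;\le\;W(T).
\end{equation}
For the upper bound, use (b) and the fact that $F_{T+z}$ vanishes at $d_z=0$.

\subsection{Choosing the configurations}\label{sec:select}
For a player $i$ let $\mu_i=\sum_{z\in\C_i}2c_zx_z\in[1,2]$, and for $z\in\C_i$
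let $\pi_z=2c_zx_z/\mu_i$.

\begin{experiment}\label{exp}
Start with $T=\emptyset$. As long as some player has no configuration in $T$,
let $i$ be the first such player and perform the following step. Draw
$z\in\C_i$ with probability $\pi_z$. With probability $W(T+z)/W(T)$, add $z$ to
$T$. Otherwise discard $z$ and remove one $y\in T$, chosen with probability
proportional to $B_{yz}W(T-y)$.
\end{experiment}

By~\eqref{eq:insert} the step is well defined and keeps $W(T)>0$. Moreover,
given $T$ and $z$, it removes $y$ with probability at most
$B_{yz}W(T-y)/W(T)$.

\begin{lemma}\label{lem:select}
Random Experiment~\ref{exp} stops after $O(mN)$ steps in expectation.
\end{lemma}
\begin{proof}
For distinct players $i,k$ let
$a_{ik}=\sum_{z\in\C_i}\sum_{y\in\C_k}\pi_z\pi_yB_{yz}$, and put
$\epsilon=1/(2N)$. Lemma~\ref{lem:degree} and
$\sum_{z\in\C_i}x_z^2\ge1/N$ give
\[
 \sum_{k\ne i}a_{ik}\mu_i\mu_k
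 =4\sum_{z\in\C_i}\sum_{y\notin\C_i}x_zx_yA_{yz}
 \le\sum_{z\in\C_i}x_z(2c_z-1-4x_zA_{zz})\le\mu_i-1-\epsilon .
\]
In particular this sum is at most one, and so
\begin{equation}\label{eq:branch}
 1+(1+\epsilon)\sum_{k\ne i}a_{ik}\mu_i\mu_k\le\mu_i .
\end{equation}

The \emph{record} of a sequence of steps says, for each step, whether a
configuration was added and, if not, which player lost her configuration. It
does not name the configurations. A record determines the covered players at all
times, and hence the player $i$ served in each step. Let $a(r)$ be the product
of $a_{ik}$ over the steps of a record $r$ in which $i$ is served and $k$ loses
her configuration. Write $\pi(T)=\prod_{y\in T}\pi_y$. We claim that
\begin{equation}\label{eq:record}
 \P[\text{the first $|r|$ steps have record $r$ and lead to $T$}]
 \le a(r)\,\pi(T)\,W(T).
\end{equation}
This holds for the empty record. Adding $z$ has probability
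$\pi_zW(T+z)/W(T)$, which preserves the bound. If $r$ is extended by a step in
which $i$ is served and $k$ loses her configuration, then the probability of
arriving at $T$ is at most
\[
 \sum_{\substack{y\in\C_k\\W(T+y)>0}}a(r)\,\pi(T)\,\pi_y\,W(T+y)
 \sum_{z\in\C_i}\pi_z\frac{B_{yz}W(T)}{W(T+y)}
 \le a(r)\,a_{ik}\,\pi(T)\,W(T).
\]
This proves~\eqref{eq:record}. Summing over $T$ and using $W\le1$, we see that
$r$ occurs with probability at most $a(r)$.

Let $e(r)$ be the number of removals in $r$. Define
$\Phi(r)=a(r)(1+\epsilon)^{e(r)}\prod_i\mu_i$, where the product is over the
players who are uncovered after $r$. By~\eqref{eq:branch}, the values of $\Phi$
on the one-step extensions of $r$ sum to at most $\Phi(r)$. Thus
$\sum_{|r|=t}\Phi(r)\le2^m$ for every $t$. A record of length $t$ contains at
least $(t-m)/2$ removals, so
\begin{equation}\label{eq:tail}
 \P[\text{at least $t$ steps are made}]\le\sum_{|r|=t}a(r)
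 \le2^m(1+\epsilon)^{-(t-m)/2}.
\end{equation}
The expected number of steps is therefore $O(m/\epsilon)$.
\end{proof}

Evaluating $W$ takes $O(m^2)$ arithmetic operations.
Appendix~\ref{app:precision} shows that numbers of polynomial bit length
suffice.

\subsection{Distributing the resources}\label{sec:assign}
We need the following inequality, which describes what happens at one resource.
Its elementary proof is in Appendix~\ref{app:local}.

\begin{claim}\label{cl:local}
Let $t_1\ge\dots\ge t_\nu>0$. Put $f_1=-b(t_1)$ and, for $k\ge2$,
\[
 f_k=2\sqrt{(k-1)g(t_k)}
 +\frac{g(t_k)}{2(k-1)}\sum_{l<k}(l-1)\frac{t_k}{t_l}-b(t_k).
\]
Then $f_1+\dots+f_\nu\ge1.8432\,(\nu-7/2)$.
\end{claim}

\begin{lemma}\label{lem:hall}
If $W(T)>0$, then $\sum_{u\in T}s_u\le\frac72\,|\bigcup T|$.
\end{lemma}
\begin{proof}
All configurations in this proof belong to $T$. Run the
recursion~\eqref{eq:F} from $d=c$, and let $\rho_v$ be the value of coordinate
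$v$ when $v$ has become the smallest element. Since $F_T(c)>0$, all $\rho_u$ and
all $\rho_u-U_{uv}$ are positive, and
\[
 \rho_v+\sum_{u<v}\frac{A_{uv}}{\rho_u-U_{uv}}=c_v .
\]
For $u<v$ put
$\lambda_{uv}=4A_{uv}s_v/s_u=s_u^{-1}\sum_{j\in u\cap v}g_j(s_u)$ and
$D_{uv}=2(\rho_u-U_{uv})$. Multiplying by $2s_v$ and summing over $v$ gives
\begin{equation}\label{eq:sum}
 \sum_us_u\Big(2\rho_u+\sum_{v>u}\frac{\lambda_{uv}}{D_{uv}}-2c_u\Big)=0 .
\end{equation}

Fix $u$ and drop it from double indices. For $v>u$ let $r_v=s_u/s_v$, so that
$U_v=\frac14\sum_{u<w<v}r_w\lambda_w$. Let $\Lambda=\sum_{v>u}\lambda_v$. If
$\Lambda>0$, then
\begin{equation}\label{eq:gamma}
 2\rho_u+\sum_{v>u}\frac{\lambda_v}{D_v}
 =\sum_{v>u}\frac{\lambda_v}{\Lambda}\Big(D_v+\frac{\Lambda}{D_v}+2U_v\Big)
 \ge2\sqrt\Lambda+\frac1{2\Lambda}\sum_{u<w<v}r_w\lambda_w\lambda_v .
\end{equation}
Denote the last expression by $\Gamma_u(\lambda)$, and put $\Gamma_u(0)=0$. The
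resulting lower bound then holds for $\Lambda=0$ as well.

The function $\Gamma_u$ is continuous and concave on the non-negative orthant.
Indeed, $r_v$ is non-increasing in $v$, and so
\[
 \Gamma_u(\lambda)=2\sqrt\Lambda+\frac12\sum_vr_v\lambda_v
 -\frac1{4\Lambda}\Big(\sum_{v,w}\min\{r_v,r_w\}\lambda_v\lambda_w
 +\sum_vr_v\lambda_v^2\Big).
\]
The bracket is a positive semidefinite quadratic form, and such a form divided
by a positive linear function is convex.

The vector $\lambda$ is the mean of
$g(s_u/\sigma_j)\mathbf 1_{\{v>u\,:\,j\in v\}}$, taken over a uniform $j\in u$
and over $\sigma_j$. Likewise $2c_u$ is the mean of $b(s_u/\sigma_j)$. Jensen's
inequality, \eqref{eq:sum} and~\eqref{eq:gamma} therefore yield
\[
 0\ge\sum_{j\in\bigcup T}\E\sum_{u\ni j}
 \Big[\Gamma_u\big(g(s_u/\sigma_j)\mathbf 1_{\{v>u\,:\,j\in v\}}\big)
 -b(s_u/\sigma_j)\Big].
\]
Let $u_1>\dots>u_{\nu_j}$ be the members of $T$ that contain $j$. The term of
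$u_k$ in the inner sum is exactly $f_k$, for the numbers
$t_l=s_{u_l}/\sigma_j$. By Claim~\ref{cl:local},
$\sum_{j\in\bigcup T}(\nu_j-7/2)\le0$. As $\sum_j\nu_j=\sum_us_u$, this is the
assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:select} and Appendix~\ref{app:precision} provide, in expected
polynomial time, a set $T=\{C_i:i\in P\}$ with $W(T)>0$. By~\eqref{eq:insert}
all subsets of $T$ have positive potential, so Lemma~\ref{lem:hall}
gives~\eqref{eq:hall}. Make $\lfloor2|C_i|/7\rfloor$ copies of player $i$ and
join them to the resources of $C_i$. This bipartite graph satisfies Hall's
condition, and a maximum matching gives the sets $K_i$.
\end{proof}

\section{Consequences for large and small hyperedges}\label{sec:appl}
As in~\cite{BGR20}, the rounding theorem leads to an approximation algorithm
for hypergraphs that need not be regular.

\begin{corollary}
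Let $\beta\ge1$ and $k\ge4$, and let all configurations have size at least
$k\beta$. In expected polynomial time one can either certify that no
$\beta$-relaxed perfect matching exists, or find a
$\big(\frac72\cdot\frac{k}{k-3}\cdot\beta\big)$-relaxed one.
\end{corollary}
\begin{proof}
Put $r_C=\lceil|C|/\beta\rceil\ge k$. If a $\beta$-relaxed perfect matching
exists, then the linear program
\[
 \sum_{C\in\C_i}x_C=1,\qquad\sum_{j\in C}y_{Cj}=r_Cx_C,\qquad
 \sum_{C\ni j}y_{Cj}\le1,\qquad0\le y_{Cj}\le x_C
\]
is feasible. Given a solution, write each vector $(y_{Cj}/x_C)_{j\in C}$ with
$x_C>0$ as a convex combination of at most $|C|$ indicator vectors of
$r_C$-subsets of $C$. These subsets carry a fractional perfect matching. Apply
Theorem~\ref{thm:main} and use $\lfloor2r_C/7\rfloor\ge\frac27(r_C-3)$.
\end{proof}

For regular hypergraphs, the size assumption can be weakened to the least that
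the example in~\cite{BGR20} permits. We have not optimized this constant.

\begin{corollary}
If~\eqref{eq:lp} is feasible and every configuration has at least two
resources, then an $83$-relaxed perfect matching can be found in expected
polynomial time.
\end{corollary}
\begin{proof}
Call a configuration short if its size is below $42$, and long otherwise. A
player with weight at least $2/3$ on short configurations keeps only those. She
rescales their weights to sum to one, and spreads each weight evenly over the
resources of its configuration. These players receive one unit each, and
together use at most $\frac32\cdot\frac12=\frac34$ of any resource.

The other players keep only long configurations and rescale by a factor of at
most $3$. Splitting their weights evenly among three disjoint copies of $R$
gives a solution of~\eqref{eq:lp}. Apply Theorem~\ref{thm:main} and identify the
copies again. The chosen configurations satisfy~\eqref{eq:hall} with $21/2$ in
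place of $7/2$. By the fractional version of Hall's theorem, these players can
receive $|C_i|/42$ units each while using at most $1/4$ of any resource.

By integrality of bipartite flows, we can now give each player of the first kind
a resource from one of her short configurations, and each other player
$\lfloor|C_i|/42\rfloor\ge|C_i|/83$ resources of $C_i$.
\end{proof}

\section{On the factor two}\label{sec:lower}
The construction contains three sets that the fractional solution uses almost
completely, although an integral solution can reach only one of them. The
missing supply must then come from a large player. We specify rational sizes
and scale them at the end. The \emph{load} of a resource is the total weight of
the configurations containing it.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
\emph{Construction.} Take a tree with a centre $o$ and three legs of five edges
each. A \emph{gadget} consists of disjoint sets of resources: a set $X_v$ of
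size $1$ for each of the $16$ vertices, a set $Y_e$ of size $1/40$ for each
edge, and a set $Z_a$ of size $1/40$ for each leg. Every edge is a player. Let
$e=vv'$ be the $t$-th edge of leg $a$, counted from the centre, with $v$ the
endpoint nearer to $o$. Its two configurations are
\[
 X_v\cup Z_a\ \text{(inward), of weight }\tfrac{6-t}{16},\qquad
 X_{v'}\cup Y_e\ \text{(outward), of weight }\tfrac{10+t}{16}.
\]
The load is $15/16$ on every $X_v$ and $Z_a$, and at most $15/16$ on every
$Y_e$. Let $Q$ be the union of all sets $X_v$ and $Y_e$, so that $|Q|=16.375$.

Take $M=10^4$ disjoint gadgets. Add one \emph{large} player, whose
configurations are the $M$ sets $Q$, each of weight $1/M$. Finally, for each of
the sets $V=X_v,Y_e,Z_a$, if its load is now $1-\delta$, add a \emph{filler}
player. Her configurations are all subsets of $V$ of size $\delta|V|$, with
equal weights. Scale the sizes so that all of them are integers and at least
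$k$. Every load is exactly one. Replacing each configuration by a number of
copies proportional to its weight thus gives a regular hypergraph.

\emph{Correctness.} Suppose there is a $2.001$-relaxed perfect matching. For
any set of players, the chosen configurations then have total size at most
$2.001$ times the size of their union. Consider the gadget chosen by the large
player.

No two edge players choose the same $X_v$. Otherwise they and the filler of
$X_v$ would have total size $2.05+1/16-1/M>2.11$ inside a set of size at most
$1.05$, whereas $2.001\cdot1.05<2.102$. So if an edge chooses inward, all
earlier edges of its leg do the same, and the first of them takes $X_o$. Hence
the edge players use at most one of the sets $Z_a$.

Now consider the large player, the edge players, and the fillers of the sets
$X_v$ and $Y_e$. Their union has size at most $|Q|+1/40=16.4$. All
configurations of any one player have the same size, so the total size can be
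computed from the loads. It equals
\[
 |Q|+\Big(1-\frac1M\Big)|Q|+3\cdot\frac{15}{16}\cdot\frac1{40}
 >32.818>2.001\cdot16.4,
\]
a contradiction.
\end{proof}

\section{Conclusion}
The best constant for regular hypergraphs with large hyperedges lies between
$2.001$ and $7/2$, and the upper bound is attained efficiently. We have not
determined its exact value. Going below $3$ would require a different potential:
if all configurations have the same size and all loads are one, then ours is
positive on three copies of the same set. We also do not know whether $7/2$ can
be achieved when the resources of a configuration carry different weights, as
in~\cite{BGR21,Li}.

\appendix

\section{Deferred proofs for Section~\ref{sec:potential}}\label{app:potential}
We prove Lemma~\ref{lem:potential} by induction on $|T|$, the case
$T=\emptyset$ being trivial. Let $u=\min T$, $t=d_u$, $U_v=U_{uv}$ and
$S=\sum_{v\in T-u}A_{uv}$. Write $G=F_T$ and $F=F_{T-u}$. Until the proof of
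(c) for $z\ne u$, we allow $t$ to be any real number. All other coordinates are
at most one. For $t>S$ we have $0\le h_v<1$, and the following products over
elements of $T-u$ telescope:
\begin{equation}\label{eq:tele}
 \prod_{w<v}(1-h_w)=\frac{t-U_v}{t},\qquad\prod_w(1-h_w)=\frac{t-S}{t}.
\end{equation}
Deleting elements other than $u$ from $T$ can only lower $S$ and $h$. Together
with the monotonicity in (a), this gives
\begin{equation}\label{eq:delete}
 t\,F_{T'-u}(d-h(t))\le F_{T'}(d)\qquad\text{if }u\in T'\subseteq T
 \text{ and }t>S.
\end{equation}

\paragraph*{Proof of (a).}
Monotonicity and the two bounds follow directly from~\eqref{eq:F} and
induction. Continuity needs checking only at $t=S$. It holds there because
$G\le t\prod_v(1-h_v)=t-S$ for $t>S$. \qed

\medskip
Near any point where it is positive, $F_T$ is a smooth rational function. We
add the following claim to the induction.

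\begin{claim}\label{cl:deriv}
Wherever $F_T>0$, we have for all $v\in T$ and $w\in T-v$
\[
 d_v\,\partial_vF_T\ge F_T,\qquad
 d_w\,\partial_w\partial_vF_T\ge\partial_vF_T,\qquad
 \partial_v^2F_T\ge0 .
\]
\end{claim}
\begin{proof}
In this proof $v,w$ range over $T-u$, and subscripts on $F$ and $G$ denote
partial derivatives. The function $F$ and its derivatives are evaluated at
$e=d-h(t)$, where $0<e_v\le1-h_v$. By induction, all first and second
derivatives of $F$ are non-negative there. Put
$\beta_v=-th_v'(t)=th_v/(t-U_v)$. Then
\[
 G_v=tF_v,\quad G_{vw}=tF_{vw},\quad G_t=F+\sum_v\beta_vF_v,\quad
 G_{tv}=F_v+\sum_w\beta_wF_{vw}.
\]
The inequalities that do not involve $t$ follow by induction, since
$d_v\ge e_v$. Also $tG_t\ge G$ and $tG_{tv}\ge G_v$. It remains to show
$d_vG_{tv}\ge G_t$ and $G_{tt}\ge0$.

For $w\ne v$, induction gives $F_{vw}\ge F_v/(1-h_w)$. Therefore
\begin{equation}\label{eq:key}
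 \sum_{w<v}\beta_wF_{vw}
 \ge F_v\sum_{w<v}\Big(\frac{t}{t-U_w-A_{uw}}-\frac{t}{t-U_w}\Big)
 =\frac{U_v}{t-U_v}\,F_v .
\end{equation}
Thus $G_{tv}\ge tF_v/(t-U_v)$, and so $h_vG_{tv}\ge\beta_vF_v$. Induction also
gives $e_vG_{tv}\ge F+\sum_{w\ne v}\beta_wF_w$. Adding these two inequalities
yields $d_vG_{tv}\ge G_t$. Finally, $t\beta_v'=\beta_v(1-2t/(t-U_v))$, whence
\[
 tG_{tt}=\sum_{v,w}\beta_v\beta_wF_{vw}
 -2\sum_v\beta_v\frac{U_v}{t-U_v}F_v .
\]
This is non-negative by~\eqref{eq:key} and $F_{vv}\ge0$.
\end{proof}

\paragraph*{Proof of (b), and of (c) for $z=u$.}
Fix all coordinates except $t$. By (a) and Claim~\ref{cl:deriv}, $G$ is a
non-decreasing convex function of $t\in\mathbb R$. If $F(d)=0$, it is
identically zero, and both assertions about $u$ are trivial. Otherwise
\[
 G=tF(d)-\sum_{v\in T-u}A_{uv}\,\partial_vF(d)+o(1)\qquad(t\to\infty).
\]
A convex function lies above such an asymptote, and its slope never exceeds
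that of the asymptote. The second fact is (b) for $u$. The first gives (c) for
$z=u$, because $\partial_vF(d)\le F_{T-u-v}(d)$ by induction.

Now let $v\ne u$. If $t\le S$, then $G=0$. Otherwise $G$ is Lipschitz in $d_v$
with constant $tF_{T-u-v}(d-h(t))$ by induction. By~\eqref{eq:delete} this is
at most $F_{T-v}(d)$. \qed

\paragraph*{Proof of (c) for $z\ne u$.}
We may assume $0<d_z\le1$. Put $a=A_{uz}$ and $\bar F=F_{T-u-z}$. Let
$\bar G(t)$ be $F_{T-z}$ as a function of $t=d_u$, and let $\bar h(t)$ be the
vector $h(t)$ defined for $T-z$. By (b),
\begin{equation}\label{eq:lip}
 \bar G(t-a)\ge\bar G(t)-a\bar F(d).
\end{equation}
If $t\le S$, then $\bar G(t-a)=0$, so the right-hand side of (c) is at most
zero. Assume $t>S$ and write $h=h(t)$. Applying (c) to $T-u$ at the point
$d-h$, and then~\eqref{eq:delete}, we obtain
\[
 F_T(d)\ge t(d_z-h_z)\bar F(d-h)-\sum_{y\in T-u-z}A_{yz}F_{T-z-y}(d).
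\]
So it suffices to show
\begin{equation}\label{eq:goal}
 t(d_z-h_z)\bar F(d-h)\ge d_z\bar G(t)-a\bar F(d).
\end{equation}
For $\xi\in[0,1)^{T-u-z}$ let $H(\xi)=\bar F(d-\xi)/\prod_v(1-\xi_v)$. This
function is non-increasing: wherever it is positive, Claim~\ref{cl:deriv} gives
$\partial_v\log H\le-1/(d_v-\xi_v)+1/(1-\xi_v)\le0$. We also have
$h_v\le\bar h_v(t-a)$ for all $v\in T-u-z$. Using~\eqref{eq:tele}, we get
\begin{align*}
 t(1-h_z)\bar F(d-h)&=(t-S)H(h)\ge(t-S)H\big(\bar h(t-a)\big)=\bar G(t-a),\\
 th_z\bar F(d-h)&\le th_z\prod_{u<v<z}(1-h_v)\,H(0)=a\bar F(d).
\end{align*}
Take $d_z$ times the first line minus $1-d_z$ times the second, and
apply~\eqref{eq:lip}. The result is~\eqref{eq:goal}. \qed

\section{Deferred proofs for Section~\ref{sec:select}}\label{app:precision}
We implement Random Experiment~\ref{exp} with finite precision, assuming as
usual that $x$ is rational. Compute $\tilde W(T)$ like $W(T)$, but round all
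coordinates down to multiples of $2^{-L}$ after every application
of~\eqref{eq:F}. Return zero as soon as a coordinate is non-positive. By
Lemma~\ref{lem:potential}, $F_T$ is non-decreasing and $1$-Lipschitz in each
coordinate. Hence $W-\eta\le\tilde W\le W$ for $\eta=m^22^{m-L}$.

In each step, add $z$ with probability $\min\{1,\tilde W(T+z)/\tilde W(T)\}$.
Distribute as much as possible of the remaining probability among the removals,
giving at most $B_{yz}\tilde W(T-y)/\tilde W(T)$ to $y$. With the probability
that is left, restart from the empty set. By~\eqref{eq:insert} and
$B_{yz}\le2$, this last probability is at most $(1+2m)\eta/\tilde W(T)$.

Every state that is reached satisfies $W(T)\ge\tilde W(T)>0$. Within one run,
the proofs of~\eqref{eq:record} and~\eqref{eq:tail} apply with $\tilde W$ in
place of $W$. A run therefore takes $O(mN)$ steps in expectation, and it ends in
a restart with probability at most
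\[
 (1+2m)\,\eta\sum_ra(r)=O(mN4^m\eta).
\]
For a suitable $L=O(m+\log N)$ this is at most $1/2$, so the expected running
time is polynomial.

\section{Deferred proofs for Section~\ref{sec:assign}}\label{app:local}
\begin{proof}[Proof of Claim~\ref{cl:local}]
Put $p_k=\max\{0,1-1/t_k\}$ and $q_k=\max\{0,1-t_k\}$. Both lie in $[0,1]$, and
at least one of them is zero. We have $g(t_k)=1+0.32(p_k-q_k)$ and
$b(t_k)=2-q_k$. We use two estimates. The first is
\[
 \sqrt{g(t_k)}\ge1+0.148\,p_k-0.16\,q_k-0.0154\,q_k^2 .
\]
For $q_k=0$ it follows from concavity and $\sqrt{1.32}>1.148$. For $p_k=0$,
note that all non-constant Taylor coefficients of $\sqrt{1-0.32q}$ are negative,
and that $0.84-\sqrt{0.68}<0.0154$. The second estimate is
\[
 g(t_k)\,\frac{t_k}{t_l}\ge\theta_k(1-p_l),\qquad\text{where }
 \theta_k=(1-q_k)(1-0.32\,q_k)\in[0,1].
\]
It follows from $t_k\ge1-q_k$ and $1/t_l\ge1-p_l$.

Now $f_1\ge-2$ and $f_2\ge0.296\,p_2$, which settles $\nu\le2$. Since
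$\theta_3(1-p_2)\ge1-1.32\,q_3-p_2$,
\[
 f_3\ge2\sqrt2-\tfrac74+0.41\,p_3-0.25\,p_2+(1-0.5-0.33)\,q_3 .
\]
Consequently
\[
 f_1+f_2+f_3\ge-0.9216+0.046\,p_2+0.41\,p_3,
\]
which settles $\nu=3$. Next, writing $q=q_4$,
\[
 f_4\ge1.4641+0.445\,q-0.054\,q^2
 +\theta_4\Big(\frac12-\frac{p_2}6\Big)-\frac{p_3}3 .
\]
Adding the last two inequalities gives
\[
 f_1+\dots+f_4\ge0.5425+0.046\,p_2+0.445\,q-0.054\,q^2
 +(1-1.32\,q+0.32\,q^2)\Big(\frac12-\frac{p_2}6\Big).
\]
The right-hand side is affine in $p_2$. At $p_2=0$ it equals
$1.0425-0.215\,q+0.106\,q^2$, which decreases on $[0,1]$ to $0.9335$. At
$p_2=1$ it is at least $0.9218+0.005\,q+0.05\,q^2$. Both exceed $0.9216$, which
settles $\nu=4$. Finally, for $k\ge5$ we have
$f_k\ge4\sqrt{g(t_k)}-2+q_k\ge2>1.8432$, and the claim follows for all $\nu$.
\end{proof}

\end{document}
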